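# A SHARP SCALING LAW FOR TORIC STRING VACUA

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

On Calabi–Yau hypersurfaces in weighted projective 4-space, Schimmrigk found numerically that the genus one free energy grows like a power of the Yukawa coupling, with exponent near 0.29. It is proved here that every nef class $L$ on a toric Calabi–Yau hypersurface of dimension $n\ge3$, with Newton polytope $\Delta$, satisfies
$$c_2\cdot L^{n-2}\ \ge\ \sigma\,{\rm Vol}(\Delta)^{2/n}\,(L^n)^{(n-2)/n},\qquad \sigma=0.30896\ldots$$
The ambient space need not be Fano, nor the polynomial transverse. The exponent is optimal, and $\sigma$ is the best constant valid in all dimensions. For the anticanonical class on the threefolds defined by reflexive polytopes the sharp law is $(c_2\cdot L)^3\ge40\,L^3$.

---

The Calabi–Yau ground states of string theory are known mainly through lists, and few quantitative laws are known to hold across them. One candidate is due to Schimmrigk [1]. To a line bundle $L$ on a threefold he attached the Yukawa coupling $\kappa_L=L^3$, the number of sections $h_L$, and the large volume coefficient $\mathcal F_L=c_2\cdot L/24$ of the genus one free energy [2]. For a natural multiple of the hyperplane bundle on the 7,555 transverse hypersurfaces in weighted projective 4-space he found
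$$\kappa_L\le 6h_L-16,\qquad \frac{6h_L-16}{\kappa_L}-1\sim5\,h_L^{-\alpha},\qquad \mathcal F_L\sim1.5\,\kappa_L^{\beta},\tag{1}$$
with fitted exponents $\alpha\approx0.7$ and $\beta\approx0.29$. He asked whether these exponents survive in Batyrev's toric framework [3].

Several related inequalities are available. Miyaoka's theorem gives $c_2\cdot L\ge0$ for nef $L$, and the value zero occurs [4]. Kanazawa and Wilson, and recently Kanazawa, bound $c_2\cdot L$ from above and relate it to the Euler number [5]. Closest to the present work are the Kawamata–Miyaoka inequalities, which bound $c_2$ below by a multiple of $c_1^2$. The multiple $1/4$ is known for canonical Fano varieties of Picard number one [6], and H. Liu has treated higher Picard number and nef anticanonical class [7]. I borrow from these works the idea of comparing $c_2$ with the square of the ambient anticanonical class. That class fails to be nef in many toric phases [8], however, and a nef class on the hypersurface need not extend to a nef class on the ambient space.

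The purpose of this Letter is to prove the scaling law without either restriction, in every dimension, and to find its optimal constant. The quantity to be studied is the amplitude
$$\mathcal A(L)=\frac{c_2\cdot L^{n-2}}{(L^n)^{(n-2)/n}}$$
of a nef class with $L^n>0$. It is unchanged when $L$ is rescaled.

The spaces are the following. Let $V$ be any complex projective toric variety of dimension $n+1\ge4$, with lattices $M,N$ and primitive ray generators $v_i\in N$. The anticanonical *monomials* are the $m\in M$ whose exponents $e_i=\langle m,v_i\rangle+1$ are all nonnegative. Let $\Delta$ be their convex hull, and ${\rm Vol}(\Delta)$ its volume, normalized so that a unimodular simplex has volume 1. I assume only that the origin is interior to $\Delta$. The general anticanonical hypersurface $X\subset V$ is then called a *toric Calabi–Yau hypersurface*. This covers all reflexive polytopes in all toric phases. By Lemma 2 of [9] it also covers all transverse weighted Calabi–Yau hypersurfaces and their quotients by diagonal symmetries of determinant one.

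The polar polytope is $\Delta^*=\{u:\langle m,u\rangle\ge-1\text{ for all }m\in\Delta\}$. By star subdivisions we can make the fan simplicial, with *all* nonzero lattice points of $\Delta^*$ as ray generators. This preserves $\Delta$ and projectivity, and nef classes pull back to nef classes. From now on $X\subset V$ denotes such a refined model.

We shall see that $X$ has canonical singularities and is smooth in codimension two, so $c_2\cdot L^{n-2}$ is defined. Up to the factor $12(n-2)!$ it is the coefficient of $k^{n-2}$ in $\chi(kL)$. Canonical singularities are rational, so any other crepant model that is smooth in codimension two and carries $L$ gives the same number. In particular it is the number computed in [1].

The constant in the law comes from Sylvester's sequence $s_1,s_2,\ldots=2,3,7,43,\ldots$, defined by $t_0=1$, $s_j=t_{j-1}+1$ and $t_j=s_jt_{j-1}$. Its terms are pairwise coprime, and $\sum_{i\le j}1/s_i=1-1/t_j$. Put
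$$\tau=\sum_{j\ge1}\frac1{s_j^2}=0.38206\ldots,\qquad \sigma=\frac{1-\tau}{2}=0.30896\ldots$$

**Theorem 1.** *Every nef class $L$ on a toric Calabi–Yau hypersurface of dimension $n$ satisfies*
$$c_2\cdot L^{n-2}\ \ge\ \sigma\,{\rm Vol}(\Delta)^{2/n}(L^n)^{(n-2)/n}\ \ge\ \sigma\,(n+2)^{2/n}(L^n)^{(n-2)/n}.\tag{2}$$

**Theorem 2.** *The infimum $B_n$ of all amplitudes in dimension $n$ satisfies*
$$\sigma+2\sigma\,\frac{\log n}{n}\ \le\ B_n\ \le\ \sigma+O\!\left(\frac{\log n}{n}\right).$$
*The upper bound is realized by the hyperplane class on transverse hypersurfaces in weighted projective space.*

**Theorem 3.** *Let $\Delta$ be a four-dimensional reflexive polytope, and let $D$ be the anticanonical class of its Gorenstein toric Fano variety, pulled back to Batyrev's threefold. Then*
$$(c_2\cdot D)^3\ge40\,D^3 .$$
*Equality holds for exactly one polytope, which describes a $\mathbb Z_5\times\mathbb Z_5$ quotient of the quintic.*

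Consider first what this says about (1). For a nef and big line bundle on a threefold, Riemann–Roch and vanishing give $6h_L-\kappa_L=\frac12c_2\cdot L$. Theorem 1 therefore yields
$$\kappa_L\le6h_L-0.45\,\kappa_L^{1/3},\qquad \mathcal F_L\ge0.037\,\kappa_L^{1/3}.$$
The first inequality is stronger than the boundary in (1) once $\kappa_L>5\times10^4$, and the data of [1] span 18 orders of magnitude.

Along the multiples of any fixed class the exponents are exactly $\beta=1/3$ and $\alpha=2/3$. The fitted values thus record a drift of the amplitude along a finite list. Theorem 1 shows that no change of class, toric phase or dimension can continue this drift to zero.

The bound can be very accurate. The degree 84 hypersurface in $\mathbb P_{(1,1,12,28,42)}$ has $D^3={\rm Vol}(\Delta)=3528$ and 680 monomials. Hence $c_2\cdot D=12\cdot679-2\cdot3528=1092$, while (2) gives $1090.04$.

The proof of Theorem 1 begins with the local structure of $X$. Since the origin is interior to $\Delta$,
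$$\text{for each nonzero }u\in N\text{ some monomial has }\langle m,u\rangle\le-1.\tag{3}$$
A lattice point in the relative interior of a cone of dimension at least two is not a ray generator, so it lies outside $\Delta^*$. Thus
$$\text{for such a point }u\text{ some monomial has }\langle m,u\rangle\le-2.\tag{4}$$

It follows that every cone of dimension at most three is unimodular; compare [8, 9]. Otherwise take a minimal cone that is not, with generators $v_1,\dots,v_k$ and $k\le3$. It contains a lattice point $u=\sum\lambda_iv_i$ with all $0<\lambda_i<1$. Replacing $u$ by $\sum v_i-u$ if necessary, we have $\sum\lambda_i\le3/2$. Then $\langle m,u\rangle\ge-3/2$ for every monomial, contrary to (4).

Now apply (3) to a ray generator, and (4) to the sum of the generators of a cone of dimension two or three. On each torus orbit of codimension at most two, some monomial does not vanish. On each orbit of codimension three, some monomial vanishes to order at most one. Hence the anticanonical base locus has codimension at least three in $V$.

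By Bertini's theorem $X$ is irreducible and transverse to every orbit it does not contain. If it contains an orbit of codimension three, its equation has a nonzero linear term there, so $X$ is smooth at the general point of that orbit. Both $X$ and $V$ are therefore smooth along $X$ outside a closed set of dimension at most $n-3$. Let $D_i$ be the toric divisors and $D=\sum D_i$. Away from that set, adjunction gives $c(X)=\prod(1+D_i)/(1+D)$, so
$$c_1(X)=0,\qquad c_2(X)=\sum_{i<j}D_iD_j=\tfrac12\Big(D^2-\sum_iD_i^2\Big).\tag{5}$$

By continuity and homogeneity it suffices to prove (2) for very ample $L$. The intersection $S$ of $n-2$ general members of $|L|$ is a smooth connected surface missing the bad set. Put $C_i=D_i|_S$ and $C=\sum C_i$. Then
$$2\,c_2\cdot L^{n-2}=C^2-\sum_iC_i^2.\tag{6}$$
The monomials have only finitely many common zeros on $S$. So $C$ is nef, even when $D$ is not.

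The next step bounds $C^2$ from below. Let $\mu:V'\to V$ be a projective toric resolution whose fan refines the normal fan of $\Delta$. Write $\mu^*D=P+F$, where $P$ is the base point free divisor with polytope $\Delta$ and $F\ge0$ is toric. The strict transform $Y$ of $X$ is a smooth member of $|P|$, so $(P|_Y)^n={\rm Vol}(\Delta)$. Also $K_{V'}+P$ is an effective toric divisor by (3), which shows that $X$ has canonical singularities.

On the preimage of $S$ in $Y$, the classes $\mu^*C$ and $P$ are nef and $F$ is effective. Hence $C^2-P^2=(\mu^*C+P)\cdot F\ge0$ on that surface. The Khovanskii–Teissier inequality on $Y$ [10] now gives
$$C^2\ \ge\ (P|_Y)^2\cdot(\mu^*L)^{n-2}\ \ge\ {\rm Vol}(\Delta)^{2/n}(L^n)^{(n-2)/n}>0.\tag{7}$$
Moreover ${\rm Vol}(\Delta)\ge n+2$, because $\Delta$ is a union of at least $n+2$ lattice pyramids with apex at the origin.

By (6) and (7) it remains to show that
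$$\sum_iC_i^2\le\tau\,C^2.\tag{8}$$
Put $p_i=C\cdot C_i/C^2$. Since $C$ is nef and $\sum_i\langle m,v_i\rangle C_i\sim0$ for all $m\in M$, the vector $p$ lies in the polytope
$$\Pi=\Big\{q:\ q_i\ge0,\ \sum q_i=1,\ \sum q_iv_i=0\Big\}.$$
Let $I$ be the set of indices with $C_i^2>0$. The Hodge index theorem has two consequences.

First, $C_i^2\le p_i^2\,C^2$. A convex function on $\Pi$ is largest at a vertex, so
$$\sum_iC_i^2\ \le\ C^2\sum_{i\in I}p_i^2\ \le\ C^2\max_{q\text{ a vertex of }\Pi}\ \sum_{i\in I}q_i^2.$$

Second, $C_i\cdot C_j>0$ for distinct $i,j\in I$. Then $v_i$ and $v_j$ span a cone of the fan. This cone is unimodular, so $v_i+v_j\notin2N$.

A vertex of $\Pi$ is supported on affinely independent generators. Thus (8) follows from the lemma below. Use its first part when the support is not contained in $I$, and its second part when it is.

**Lemma.** *Let $v_1,\dots,v_{k+1}$ be affinely independent ray generators with $\sum q_iv_i=0$, where $\sum q_i=1$ and $q_1\ge\dots\ge q_{k+1}>0$. Then $q_1^2+\dots+q_k^2<\tau$. If $v_1+v_{k+1}\notin2N$, then also $q_1^2+\dots+q_{k+1}^2<\tau$.*

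The first part combines an inequality of Averkov [11] with an argument of Soundararajan [12], and I include both proofs. Note that any $k$ of the $v_i$ are linearly independent. Averkov's inequality is
$$q_1\cdots q_j\le1-q_1-\dots-q_j\qquad(j\le k).\tag{9}$$
The $j+1$ linear forms $z_i/q_i-z$ $(i\le j)$ and $z-\sum_{i\le j}z_i$ have determinant $\pm(1-q_1-\dots-q_j)/(q_1\cdots q_j)$. If (9) fails, Minkowski's theorem gives a nonzero integer point at which all these forms have modulus less than 1. Then $z=\sum z_i$. The value $z=0$ would force all $z_i=0$, so we may take $z>0$.

Put $z_i=0$ for $i>j$. The nonzero lattice point $u=-\sum z_iv_i$ has positive barycentric coordinates $(z+1)q_i-z_i$. For a monomial $m$ the numbers $\langle m,v_i\rangle$ are at least $-1$ and not all equal to $-1$. Hence $\langle m,u\rangle>-1$, contrary to (3). This proves (9).

Next put $\delta_j=\sum_{i\le j}(1/s_i-q_i)$, with $\delta_0=0$. I claim that $\delta_j\ge0$ for $j\le k$. At a first index $j$ with $\delta_j<0$, inequality (9) gives $\prod_{i\le j}s_iq_i<1$. Take the largest $l\le j$ with $\prod_{i=l}^js_iq_i\le1$. Then $\prod_{i=l}^hs_iq_i\le1$ for all $l\le h\le j$. Since the $q_i$ decrease, the inequality $x-1\ge\log x$ and summation by parts give
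$$\delta_j-\delta_{l-1}\ \ge\ \sum_{i=l}^jq_i\log\frac1{s_iq_i}\ \ge\ 0,$$
a contradiction. A second summation by parts yields
$$\sum_{i\le k}\big(s_i^{-2}-q_i^2\big)=\sum_{i\le k}(\delta_i-\delta_{i-1})\big(s_i^{-1}+q_i\big)\ge0,$$
which proves the first part.

For the second part put $t=t_k$ and $\bar q=(1/s_1,\dots,1/s_k,1/t)$. Observe that $q_{k+1}=1/t+\delta_k\ge1/t$. If $q=\bar q$, then $\sum_{i\le k}(t/s_i)v_i+v_{k+1}=0$. Here $t/s_i$ is odd only for $i=1$, so $v_1+v_{k+1}\in2N$, which is excluded. For $k=1$ we always have $q=\bar q$. Hence $k\ge2$, and there is a first $j\le k$ with $\delta_j=1/s_j-q_j>0$. The key point is that this deviation cannot be too small:
$$\delta_j\ge\frac1{s_jt}.\tag{10}$$

To see this, put $a=s_j-1$. The lattice vector $\sum_{i<j}(a/s_i)v_i+v_j$ is nonzero, and its coefficients sum to $a$. By (3), applied to its negative, some monomial has exponents with
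$$\sum_{i<j}(a/s_i)e_i+e_j\ge a+1.$$
Every monomial satisfies $\sum e_iq_i=1$. So the integer
$$g=a-\sum_{i<j}(a/s_i)e_i=a\sum_{i\ge j}e_iq_i$$
obeys $0\le g\le a$ and $e_j\ge g+1$. There are two cases.

- If $g<a$, then $q_j\le g/(a(g+1))\le(a-1)/a^2$. Hence $\delta_j\ge1/(a^2s_j)$, and $a^2\le t$ gives (10).
- If $g=a$, then $e_j\ge s_j$ and $s_j\delta_j=(e_j-s_j)q_j+\sum_{i>j}e_iq_i$. This is a positive combination of the $q_i$ with nonnegative integer coefficients. It is therefore at least $q_{k+1}\ge1/t$, which gives (10).

Both $q$ and $\bar q$ are decreasing and have sum 1. Summation by parts gives
$$\sum\bar q_i^{\,2}-\sum q_i^2=\sum_{h\le k}\delta_h\big(\bar q_h+q_h-\bar q_{h+1}-q_{h+1}\big)\ \ge\ \frac{\bar q_j-\bar q_{j+1}}{s_jt}\ \ge\ \frac2{t^3}.$$
For $j<k$ the last step uses $\bar q_j-\bar q_{j+1}\ge1/(3s_j)$ and $t\ge3s_j$. For $j=k$ it uses $\bar q_k-\bar q_{k+1}\ge1/(2s_k)$ and $t\ge2s_k$. On the other hand $s_{k+1}=t+1$, so
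$$\sum\bar q_i^{\,2}<\tau+\frac1{t^2}-\frac1{(t+1)^2}<\tau+\frac2{t^3}.$$
Thus $\sum q_i^2<\tau$. This proves the lemma, and with it Theorem 1.

The lower bound in Theorem 2 follows from (2). For the upper bound we need weighted hypersurfaces with three properties: their largest charges are the $1/s_j$, they are smooth in codimension two, and their anticanonical degree is only polynomial in $n$. I combine Sylvester-type Fermat terms with a loop, in the spirit of [13], and fix the exponents by Berglund–Hübsch transposition [14].

Let $\ell$ be least with $t=t_\ell\ge\sqrt n$, so that $t\le2n$. Put $r=n+2-\ell$, and take $n$ so large that $r\ge7$. Set
$$w=(r-1)t-1,\qquad b=(t+1)w+1,$$
$$a_1=\dots=a_{r-2}=b-1,\qquad a_{r-1}=t+1,\qquad a_r=b-w,$$
and consider the transverse polynomial
$$W=\sum_{j=1}^{\ell}y_j^{s_j}+\sum_{i=1}^rx_i^{a_i}x_{i+1},\qquad x_{r+1}=x_1.$$
The charges $q_i$ of the $x_i$ solve $a_iq_i+q_{i+1}=1$. They are the fixed point of a contraction of $[0,\frac12]^r$, and they are positive and rational. Multiply equation number $r-1$ by $w$ and add all the others. The result is $b\sum q_i=r-1+w=b/t$. The $y_j$ have total charge $1-1/t$, so all charges sum to 1 and the Calabi–Yau condition holds. Let $d$ be the least common denominator of the charges. The weights are $d$ times the charges, and they have no common factor.

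No prime divides all but three or fewer of the weights. Such a prime would divide two consecutive loop weights, hence $d$, hence every loop weight. It would also divide all but at most one of the $d/s_j$. Since the weights sum to $d$, it would then divide them all.

The ambient singular locus thus has codimension at least four, and the general hypersurface of degree $d$ is smooth in codimension two before any refinement. Formula (5) applies to it directly:
$$\mathcal A(D)=\frac12\Big(1-\sum_{j\le\ell}s_j^{-2}-\sum_iq_i^2\Big)(D^n)^{2/n}\le\Big(\sigma+\frac1{2n}\Big)(D^n)^{2/n}.\tag{11}$$
Here I used $\sum_{j>\ell}s_j^{-2}\le t^{-2}\le1/n$.

It remains to bound $D^n=t/(d\prod q_i)$. We have $\prod a_iq_i=\prod(1-q_i)\ge1-1/t\ge\frac12$, so $D^n\le2t\prod a_i/d$. The first $r-2$ charge equations give
$$|q_{r-1}-1/b|=(b-1)^{r-2}\,|q_1-1/b|.$$
The left side is less than 1. It is nonzero because $q_{r-1}\ge1/(2t+2)>1/b$. Hence $|q_1-1/b|\ge1/(bd)$, and so $bd>(b-1)^{r-2}$. It follows that
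$$D^n\le2t(t+1)b^2=O(n^8).$$
With (11) this gives $\mathcal A(D)\le\sigma+O(\log n/n)$, which proves Theorem 2.

For Theorem 3, refine the normal fan of the reflexive polytope $\Delta$, so that $X$ is smooth [3]. Put $c=c_2\cdot D$ and $\nu=D^3={\rm Vol}(\Delta)$, and let $l$ be the number of lattice points of $\Delta$. Then
$$c=12(l-1)-2\nu=\sum_\Theta{\rm Vol}(\Theta)\,{\rm Vol}(\Theta^*),\tag{12}$$
where $\Theta$ runs over the two-faces of $\Delta$ and $\Theta^*$ is the dual edge. This identity is known [15]. The first equality is Riemann–Roch. The second follows from (5), since each primitive segment $[v_i,v_j]$ of $\Theta^*$ contributes ${\rm Vol}(\Theta)$ and no other pair contributes.

A four-dimensional polytope has at least ten two-faces, and exactly ten only if it is a simplex. So $c$ is an even number, at least 10. Theorem 1 gives $c\ge\sigma\nu$. If $c\ge12$, then $c^3\ge144\sigma\nu>40\nu$.

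If $c=10$, then $\Delta$ is a simplex, $\nu\equiv1\pmod6$ and $\nu\le32$. Let $\sum b_iu_i=0$ be the primitive relation among its five vertices, and put $b=\sum b_i$. Then $b$ divides $\nu$, and by reflexivity each $b_i$ divides $b$. The value $\nu=31$ is impossible, since it would force $b=31$ with all $b_i=1$. Hence $\nu\le25$ and $c^3=1000\ge40\nu$.

In the case of equality $\nu=25$. Here $b=25$ would force all $b_i=5$, so $b=5$. The Fano variety is then $\mathbb P_4/G$ with $|G|=625/25=25$, and
$$G=\Big\{a\in\mathbb Z_5^5:\ \sum a_i=\sum f_ia_i=0\Big\}\Big/\mathbb Z_5$$
for some $f\in\mathbb Z_5^5$. If $f_i=f_j$ with $i\ne j$, the edge $[v_i,v_j]$ of $\Delta^*$ has length 5, contradicting (12). So $f=(0,1,2,3,4)$ up to order.

Conversely, for this $f$ no nontrivial element of $G$ has three equal entries. The group therefore has only isolated fixed points on the Fermat quintic. The quotient has $D^3=625/25=25$ and $c_2\cdot D=250/25=10$. This proves Theorem 3.

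In summary, toric hypersurfaces obey a scaling law with exponent $1/3$ in dimension three and $(n-2)/n$ in general, and its optimal dimension-independent constant is $\sigma$.

Some restriction on the class of vacua is necessary. Take Schoen's complete intersection of degrees $(1,3,0)$ and $(1,0,3)$ in $\mathbb P_1\times\mathbb P_2\times\mathbb P_2$ [16], with hyperplane classes $H_0,H_1,H_2$. The ample class $L=kH_0+H_1+H_2$ has $\kappa_L=54k+18$ and $c_2\cdot L=72$ for every $k\ge1$. The law therefore does not extend to all toric complete intersections.

One question left open is the exact value of $B_3$. Theorem 1 gives $B_3>0.903$, and it gives $(c_2\cdot L)^3\ge40L^3$ for all nef classes whenever ${\rm Vol}(\Delta)\ge37$. For small polytopes the constant 40 can fail. The threefold
$$z^2+y^5+x_1^9x_2+x_2^9x_3+x_3^9x_1=0\quad\text{in }\mathbb P_{(1,1,1,2,5)}$$
has $H^3=1$ and $c_2\cdot H=34$. The group $\mathbb Z_{73}$ acts on $(x_1,x_2,x_3)$ with weights $(1,-9,8)$ and has isolated fixed points on the threefold. The quotient shows that $B_3\le34/73^{2/3}<1.95$. A second question, raised in [1] and not addressed here, is how the law is modified by instanton corrections.
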